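\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Var}{Var}

\title{On uniform approximation of paths in metric and Hilbert spaces\\ by paths with minimal total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\L ochowski proved that the least total variation of a function within distance $c/2$ of a real c\`adl\`ag function $f$ equals the truncated variation $TV^c(f)$. We determine all metric spaces in which this identity holds: they are those in which the radius of every finite set is half of its diameter. For other spaces we study the best constant $K(\rho)$ such that accuracy $\rho c$ can be achieved with total variation $K(\rho)\,TV^c(f)$. In an infinite-dimensional Hilbert space it equals $\sqrt{(4\rho^2-1)/(4\rho^2-2)}$. In $\R^n$ it is finite exactly when $\rho$ is at least Jung's constant, and we find $K(\rho)^2-1$ up to an absolute factor for all $n$ and $\rho$. We also find the largest value of $K(\rho)$ over all Banach spaces, characterise the finite-dimensional spaces in which $K(\rho)=1$ for some $\rho$, and give an application to adapted approximation of processes.
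\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in[a;b]}$ be a process with c\`adl\`ag trajectories in a metric space $(E,d)$, for instance a Brownian motion in $\R^n$. A trajectory $f$ of $X$ will often have infinite total variation
\[
TV(f,[a;b])=\sup_N\sup_{a\le t_0<\dots<t_N\le b}\sum_{i=1}^N d\bigl(f(t_{i-1}),f(t_i)\bigr).
\]
The cost of following it with accuracy $r>0$, that is
\[
V_r(f)=\inf\Bigl\{TV(g,[a;b]) : g\colon[a;b]\to E,\ \sup_t d(f(t),g(t))\le r\Bigr\},
\]
is nevertheless finite. By the triangle inequality $V_{c/2}(f)$ is at least the \emph{truncated variation}
\[
TV^c(f)=TV^c(f,[a;b])=\sup_N\sup_{a\le t_0<\dots<t_N\le b}\sum_{i=1}^N\max\bigl\{d(f(t_{i-1}),f(t_i))-c,\,0\bigr\}.
\]
The main theorem of \L ochowski \cite{L11} says that for $E=\R$
\begin{equation}\label{id}
V_{c/2}(f)=TV^c(f),
\end{equation}
and that one c\`adl\`ag function attains the infimum on all intervals $[a;s]$ at once. It was extended to real regulated functions in \cite{LG}.

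Our \emph{first problem} is to find all spaces $E$ in which \eqref{id} holds. The question was raised in \cite{L12}, and in \cite{L18} it is attributed to K.~Oleszkiewicz. It is observed in \cite{L18} that \eqref{id} fails in the Euclidean plane, because a triangle with sides $c$ does not fit in a disc of radius $c/2$. We will show that this is the only kind of obstruction:
\begin{center}
\emph{\eqref{id} holds in $E$ if and only if the radius of every finite subset of $E$ is half of its diameter.}
\end{center}
If $E$ is also complete, a simultaneous minimiser exists, as it does on the line (Theorem \ref{T1}). The Banach spaces in question are exactly the $L^1$-preduals, such as $\ell_\infty^n$, $c_0$ and $C[0;1]$.

In the remaining spaces some accuracy has to be given up. For $\rho>0$ let $K_E(\rho)$ be the least constant $K$ such that
\begin{equation}\label{K}
V_{\rho c}(f)\le K\cdot TV^c(f)
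\end{equation}
for all regulated $f\colon[a;b]\to E$ and all $c>0$, with $K_E(\rho)=\infty$ if there is none. Our \emph{second problem} is to find $K_E(\rho)$. The best general estimate known to us is \cite[Theorem 1]{L18}, which is also used in \cite{BLM}. In our notation it reads
\begin{equation}\label{old}
K_E(\rho)\le 1+\frac1{\rho-1},\qquad \rho>1 .
\end{equation}
For earlier bounds of a different form see \cite{TV} and the account in \cite{L12}. We will prove that in an infinite-dimensional Hilbert space $H$
\begin{equation}\label{hilb}
K_H(\rho)=\sqrt{\frac{4\rho^2-1}{4\rho^2-2}}\quad\text{for }\rho>\tfrac1{\sqrt2},
\qquad K_H(\rho)=\infty\quad\text{for }\rho\le\tfrac1{\sqrt2}.
\end{equation}
Let $J_n=\sqrt{n/(2n+2)}$ be Jung's constant, the circumradius of the regular $n$-simplex with unit edges. In Euclidean $\R^n$, $n\ge2$, the constant is finite if and only if $\rho\ge J_n$, and in this whole range
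\begin{equation}\label{eucl}
\frac{1}{64\,(\rho^2-J_{n-1}^2)}\le K_{\R^n}(\rho)^2-1\le\frac1{\rho^2-J_{n-1}^2}
\end{equation}
(Theorem \ref{T2}). Finally, in every Banach space
\begin{equation}\label{ban}
K_E(\rho)\le1+\frac1{4(\rho-1)},\qquad\rho>1,
\end{equation}
and there is a space in which this is an equality for all $\rho>1$ (Theorem \ref{T3}). For example, at $\rho=2$ the constant $2$ given by \eqref{old} becomes $5/4$ in Banach spaces and $\sqrt{15/14}$ in Hilbert spaces, and neither value can be lowered.

\begin{rem}
In general metric spaces \eqref{old} cannot be improved. Take a space with two points at distance $1$, a function with one jump, and let $c\uparrow1/\rho$.
\end{rem}

\begin{rem}
We do not find the exact value of $K_{\R^n}(\rho)$ for a fixed $n\ge2$. We obtain the exact range where it is finite, its order \eqref{eucl}, and its limit as $n\to\infty$, which is \eqref{hilb}.
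\end{rem}

All the constructions use the running truncated variation as a new time variable, in which $f$ is $1$-Lipschitz up to an additive error $c$. (Truncated variation serves to reparametrise paths also in \cite{G}, for a different purpose.) We combine this with several known tools: the extension technique for hyperconvex spaces of Aronszajn and Panitchpakdi \cite{AP}, the variance argument behind the theorems of Jung and Kirszbraun \cite{K}, and the stepwise tracking of a moving convex set, as in Moreau \cite{M}. The two-sided exponential kernel of Section \ref{S3} is the one that solves the least energy approximation problem of Kabluchko and Lifshits \cite{KL}.

The next section fixes the notation and solves the first problem. The third section treats the second problem in Euclidean and Hilbert spaces, and the fourth treats it in Banach spaces. In the last section we return to stochastic processes.

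\section{Truncated variation of a function with values in a metric space and its optimality}

\subsection{Definitions and notation}

Metric spaces have at least two points and vector spaces are real. We write $B(x,r)$ for a closed ball and $U(x,r)$ for an open one. For a finite set $A\subset E$ let $\rad A=\inf_{z\in E}\max_{x\in A}d(z,x)$, and put
\[
J(E)=\sup\{\rad A/\diam A : A\subset E \text{ finite},\ \diam A>0\}\in[1/2;1].
\]

A function $f\colon[a;b]\to E$ is \emph{regulated} if it has one-sided limits at every point. For each $\eps>0$ there is then a non-decreasing map $\sigma\colon[a;b]\to[a;b]$ with finitely many values such that the step function $f_\eps=f\circ\sigma$ is uniformly within $\eps$ of $f$. Thus the range of $f$ is totally bounded, and $TV^c(f_\eps)\le TV^c(f)$.

For a step function, $TV$, $TV^c$ and $V_r$ depend only on the sequence $x=(x_0,\dots,x_N)$ of its successive values. We use the same symbols for finite sequences. For given $f$, $x$ and $c$ we put
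\[
\tau(t)=TV^c(f,[a;t]),\qquad s_i=TV^c(x_0,\dots,x_i).
\]

\begin{lem}\label{clock}
Let $f$ be regulated. Then $TV^c(f)$ is a finite and continuous function of $c>0$. The function $\tau$ is non-decreasing, it is right- or left-continuous wherever $f$ is, and
\begin{equation}\label{cl}
d(f(s),f(t))\le c+|\tau(s)-\tau(t)|,\qquad s,t\in[a;b].
\end{equation}
Conversely, if \eqref{cl} holds with some non-decreasing function $\tilde\tau$ in place of $\tau$, then $TV^c(f)\le\tilde\tau(b)-\tilde\tau(a)$.
\end{lem}

\begin{proof}
We have $TV^c(f)\le TV(f_{c/2})<\infty$. As a supremum of convex functions of $c$, this quantity is convex, hence continuous. Appending the points $s<t$ to a partition of $[a;s]$ gives \eqref{cl}.

Suppose that $s<t$ and $\diam f([s;t])=\eps\le c$. In a sum defining $\tau(t)$, the terms with both endpoints in $[s;t]$ vanish. At most one term has $t_{i-1}<s<t_i$, and replacing $t_i$ by $s$ changes it by at most $\eps$. Hence $\tau(t)\le\tau(s)+\eps$, which gives the continuity assertion. The converse follows by telescoping.
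\end{proof}

In particular $d(x_i,x_j)\le c+|s_i-s_j|$. The next lemma reduces our problems to finite sequences.

\begin{lem}\label{red}
\begin{enumerate}
\item[(a)] If $V_{\rho c+\eps}(x)\le K\cdot TV^c(x)$ for all finite sequences $x$ and all $c,\eps>0$, then $K_E(\rho)\le K$.
\item[(b)] If $\rho<J(E)$, then $K_E(\rho)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $0<c'<c$ and $\eps=\rho(c-c')/2$ we have $V_{\rho c}(f)\le V_{\rho c'+\eps}(f_\eps)\le K\cdot TV^{c'}(f)$. Let $c'\uparrow c$.

(b) Let $x$ list a finite set $A$ with $\diam A=c$ and $\rad A>\rho c$. Then $TV^c(x)=0$. If $y$ is within $\rho c$ of $x$, then $A\subset B(y_0,\rho c+TV(y))$. So $V_{\rho c}(x)\ge\rad A-\rho c>0$.
\end{proof}

In a normed space we may take $c=1$ by scaling. Our main tool for lower bounds is summation by parts.

\begin{lem}\label{dual}
Let $y=(y_0,\dots,y_N)$ be a sequence in a normed space. Let $\psi_1,\dots,\psi_N$ be linear functionals of norm at most $1$ with $\psi_k(y_k-y_{k-1})\ge A$ and $\|\psi_{k+1}-\psi_k\|\le B$. Then $V_r(y)\ge N(A-rB)-2r$.
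\end{lem}

\begin{proof}
If $\|e_k\|\le r$, then
\[
TV(y+e)\ge\sum_{k=1}^N\psi_k(y_k-y_{k-1})+\psi_N(e_N)-\psi_1(e_0)+\sum_{k=1}^{N-1}(\psi_k-\psi_{k+1})(e_k).\qedhere
\]
\end{proof}

\subsection{Solution of the first problem}

Call a finite family of open balls $U(x_i,R_i)$, $R_i>0$, \emph{admissible} if $d(x_i,x_j)<R_i+R_j$ for all $i,j$. Consider the property
\begin{equation}\tag{H}
\text{every admissible family has a common point.}
\end{equation}
The condition $J(E)=1/2$ says precisely that (H) holds for families with equal radii. We first show that this special case implies the general one. For Banach spaces this is known \cite{R}. Step 4 below is in the spirit of the arguments in \cite{MP}.

\begin{lem}\label{radii}
If $J(E)=1/2$, then $E$ has property \textup{(H)}.
\end{lem}

\begin{proof}
\emph{Step 1: two balls.} Let $d(x,y)<L<r+R$. Using the case of two equal radii repeatedly, we join $x$ to $y$ by a chain $p_0,\dots,p_{2^k}$ with steps shorter than $L2^{-k}$. For large $k$ some $j\in\{0,\dots,2^k\}$ satisfies $L-R<jL2^{-k}<r$. Then $p_j\in U(x,r)\cap U(y,R)$.

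\emph{Step 2: one large ball.} Let $R\ge r$ and let $A$ be finite, with $\diam A<2r$ and $d(x,p)<r+R$ for all $p\in A$. We claim that $U(x,R)$ and the balls $U(p,r)$, $p\in A$, have a common point. We use induction on $\lceil R/r\rceil$, the case $R=r$ being the hypothesis. Let $R>r$. Choose $w$ at distance less than $(r+R)/2$ from all points of $A\cup\{x\}$.
\begin{itemize}
\item If $R<3r$, Step 1 gives $x'\in U(w,(3r-R)/2)\cap U(x,R-r)$. Then $\diam(A\cup\{x'\})<2r$, and a point at distance less than $r$ from all points of $A\cup\{x'\}$ is as required.
\item If $R\ge3r$, put $R'=(R-r)/2\in[r;R-r]$. The inductive hypothesis applies to $A$ and $U(w,R')$, and $U(w,R')\subset U(x,R)$.
\end{itemize}

\emph{Step 3: three balls.} Take an admissible triple with $R_1\ge R_2\ge R_3$, and fix $\eps>0$. If $R_2=R_3$, Step 2 gives a common point. Otherwise put $r=(R_2+R_3)/2$. By Step 2 there is
\[
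w\in U(x_2,r)\cap U(x_3,r)\cap U(x_1,R_1+R_2-r).
\]
Replace the second ball by $U(w,R_2-r)$. The new triple is admissible, the sum of its two smallest radii is at most half of the old sum, and $U(w,R_2-r+\eps)\subset U(x_2,R_2+\eps)$.

After finitely many such replacements we either find a common point or reach a triple with a radius less than $\eps$. In the latter case the centre of that ball lies in all three balls enlarged by $\eps$. In both cases the original balls enlarged by $\eps$ have a common point. Since admissibility is a strict condition, we may decrease the radii by a small $\eps$ beforehand. This proves (H) for three balls.

\emph{Step 4: any number of balls.} Let $U(x_i,R_i)$, $0\le i\le m$, be admissible. By induction $W=\bigcap_{i\ge1}U(x_i,R_i)$ is non-empty. Suppose that $D=\inf_{z\in W}d(z,x_0)\ge R_0$. Choose $r>0$ so small that
\[
3r/2\le R_0,\qquad r<R_i,\qquad d(x_i,x_0)<R_i+R_0-r\qquad(1\le i\le m),
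\]
and take $z\in W$ with $d(z,x_0)<D+r$. Step 3 gives points
\[
y_i\in U(z,r)\cap U(x_i,R_i-r)\cap U(x_0,D+r/2),\qquad 1\le i\le m.
\]
By Step 2 the balls $U(y_i,r)$ and $U(x_0,D-r/2)$ have a common point. It belongs to $W$, which contradicts the definition of $D$.
\end{proof}

To obtain a minimiser we need closed balls. The following is a variant of an argument from \cite{AP}.

\begin{lem}\label{closed}
Let $E$ be complete and have property \textup{(H)}. Any family of closed balls $B(x_\alpha,r_\alpha)$ with a totally bounded set of centres and with $d(x_\alpha,x_\beta)\le r_\alpha+r_\beta$ has a common point.
\end{lem}

\begin{proof}
Cover the centres by finitely many sets of diameter at most $2^{-k}$, and pick in each of them a centre with nearly minimal radius. This gives a finite index set $I_k$ such that for every $\alpha$ some $\beta\in I_k$ has $d(x_\alpha,x_\beta)\le2^{-k}$ and $r_\beta\le r_\alpha+2^{-k}$. Choose successively
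\[
z_k\in U(z_{k-1},3\cdot2^{1-k})\cap\bigcap_{\beta\in I_k}U(x_\beta,r_\beta+2^{-k}),
\]
omitting the first ball when $k=1$. Then $d(z_k,x_\alpha)<r_\alpha+3\cdot2^{-k}$ for all $\alpha$, so the next family is again admissible. The sequence $(z_k)$ is Cauchy and its limit lies in all the balls.
\end{proof}

Now we can prove the following.

\begin{thm}\label{T1}
For a metric space $E$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $V_{c/2}(f)=TV^c(f)$ for all regulated $f\colon[a;b]\to E$ and all $c>0$;
\item[(ii)] $K_E(1/2)<\infty$;
\item[(iii)] $\rad A=\frac12\diam A$ for every non-empty finite $A\subset E$;
\item[(iv)] $E$ has property \textup{(H)}.
\end{enumerate}
If they hold and $E$ is complete, then for every regulated $f$ and $c>0$ there is a function $f^c$ such that $\sup_td(f(t),f^c(t))\le c/2$ and
\[
TV(f^c,[a;s])=TV^c(f,[a;s])\qquad\text{for all }s\in[a;b].
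\]
It is regulated, and right- or left-continuous wherever $f$ is.
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, (ii)$\Rightarrow$(iii) is Lemma \ref{red}(b), and (iii)$\Rightarrow$(iv) is Lemma \ref{radii}.

Assume (iv). Given a finite sequence $x$ and $\eps>0$, choose successively
\[
y_i\in U(y_{i-1},s_i-s_{i-1}+\eps)\cap\bigcap_{j=0}^NU\bigl(x_j,\,c/2+\eps+|s_j-s_i|\bigr),
\]
omitting the first ball when $i=0$. These families are admissible by \eqref{cl} and the choice of $y_{i-1}$. We get $d(x_i,y_i)<c/2+\eps$ and $TV(y)\le TV^c(x)+N\eps$. As $\eps$ is arbitrary, Lemma \ref{red}(a) gives $K_E(1/2)\le1$, and (i) follows.

Now let $E$ be complete, and let $q_1,q_2,\dots$ enumerate the rationals. By Lemma \ref{closed} and \eqref{cl} we may choose successively
\[
G(q_k)\in\bigcap_{l<k}B\bigl(G(q_l),|q_k-q_l|\bigr)\cap\bigcap_{t\in[a;b]}B\bigl(f(t),\,c/2+|\tau(t)-q_k|\bigr).
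\]
The map $G$ extends to a $1$-Lipschitz map $\R\to E$. Put $f^c=G\circ\tau$. Then $d(f(t),f^c(t))\le c/2$ and $TV(f^c,[a;s])\le\tau(s)$. The opposite inequality holds for every function within $c/2$ of $f$. The regularity of $f^c$ follows from Lemma \ref{clock}.
\end{proof}

\begin{cor}
A Banach space satisfies \eqref{id} for all $f$ and $c$ if and only if its dual is isometric to an $L^1(\mu)$ space. A complete metric space does so if and only if any four closed balls with $d(x_i,x_j)\le r_i+r_j$ have a common point.
\end{cor}

\begin{proof}
Rao \cite{R} proved that the real Banach spaces satisfying (iii) are exactly the $L^1$-preduals. Miesch and Pav\'on \cite[Theorem 1.2]{MP} proved that in a complete space the stated property of four balls implies the same property for any finite number of balls, and hence (iii). The converse follows from Lemma \ref{closed}.
\end{proof}

\section{Solution of the second problem in Euclidean and Hilbert spaces}\label{S3}

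\subsection{Notation and auxiliary observations}

In this section $c=1$. For points $p_i$ of a Hilbert space and a probability vector $\mu$ we put
\[
\bar p=\sum_i\mu_ip_i,\qquad \Var_\mu p=\sum_i\mu_i|p_i-\bar p|^2=\sum_{i<j}\mu_i\mu_j|p_i-p_j|^2 .
\]
Then $\sum_i\mu_i|z-p_i|^2=|z-\bar p|^2+\Var_\mu p$ for every $z$. We write $\#\mu$ for the number of non-zero entries of $\mu$.

Both the upper and the lower bounds come from the curve
\[
Y(s)=\bigl(\sqrt2\,(\mathbf 1_{(-\infty;s]}-\mathbf 1_{(-\infty;0]}),\ s\bigr)\in L^2(\R)\oplus\R,
\]
which is the Wiener helix with a drift added. It satisfies
\begin{equation}\label{Y}
1+|Y(s)-Y(t)|^2=(1+|s-t|)^2 .
\end{equation}
Let $x$ be a finite sequence and put $Y_i=Y(s_i)$. By \eqref{cl}, $|x_i-x_j|^2\le1+|Y_i-Y_j|^2$. If $\#\mu\le m+1$, then $\sum_{i<j}\mu_i\mu_j=\frac12(1-\sum_i\mu_i^2)\le J_m^2$. Hence
\begin{equation}\label{var}
\Var_\mu x\le J_m^2+\Var_\mu Y\qquad\text{whenever }\#\mu\le m+1 .
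\end{equation}

\subsection{Bounds from above}

We recall the classical criterion: closed balls $B(p_i,R_i)$ in $\R^n$, finite in number, have a common point provided that
\begin{equation}\label{crit}
\Var_\mu p\le\sum_i\mu_iR_i^2\qquad\text{whenever }\#\mu\le n+1 .
\end{equation}
Indeed, a minimiser $y$ of $\max_i(|y-p_i|^2-R_i^2)$ lies in the convex hull of those $p_i$ for which the maximum is attained. By Carath\'eodory's theorem $y=\bar p$ for some $\mu$ supported on at most $n+1$ such indices. The minimum is therefore $\Var_\mu p-\sum_i\mu_iR_i^2\le0$.

The next lemma lets us follow a moving intersection of balls. The speed depends on only $n$ balls at a time, and this is why $J_{n-1}$ appears in \eqref{eucl}.

\begin{lem}\label{sweep}
Let $x_0,\dots,x_N\in\R^n$, let $R_i\colon\R\to[0;\infty)$, and put
\[
C(s)=\bigcap_iB(x_i,R_i(s)),\qquad Q_\mu(s)=\sum_i\mu_iR_i(s)^2-\Var_\mu x .
\]
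Suppose that $Q_\mu\ge0$ whenever $\#\mu\le n+1$, and that $\sqrt{Q_\mu}$ is $K$-Lipschitz whenever $\#\mu\le n$. Then each $C(s)$ is non-empty, and $C(s')$ meets $B(y,K|s-s'|)$ for every $y\in C(s)$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{crit}. For the second, put $A=K|s-s'|$. We check \eqref{crit} for the balls $B(y,A)$ and $B(x_i,R_i(s'))$, with weights $\lambda$ and $(1-\lambda)\mu_i$. The cases $\lambda=0$ and $\lambda=1$ are clear. Otherwise $\#\mu\le n$, and the required inequality is
\[
\lambda(1-\lambda)|y-\bar x|^2\le\lambda A^2+(1-\lambda)B^2,\qquad B=\sqrt{Q_\mu(s')}.
\]
Since $y\in C(s)$, we have $|y-\bar x|\le\sqrt{Q_\mu(s)}\le A+B$. It remains to note that
\[
\lambda A^2+(1-\lambda)B^2-\lambda(1-\lambda)(A+B)^2=(\lambda A-(1-\lambda)B)^2\ge0.\qedhere
\]
\end{proof}

\begin{lem}\label{up}
Let $x$ be a finite sequence in $\R^n$, let $\rho\ge J_n$, and let
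\[
K^2=1+\min\Bigl\{\frac1{4(\rho^2-J_n^2)},\ \frac1{\rho^2-J_{n-1}^2}\Bigr\},
\]
where $1/0=\infty$. There are points $y_i$ with $|y_i-x_i|\le\rho$ and $|y_i-y_{i-1}|\le K(s_i-s_{i-1})$.
\end{lem}

\begin{proof}
For each of the two terms of the minimum we find radii which satisfy the assumptions of Lemma \ref{sweep} and have $R_i(s_i)=\rho$. Then we choose $y_i\in C(s_i)$ successively.

\emph{The first term.} Suppose that $\rho>J_n$, and put
\[
\alpha=2(\rho^2-J_n^2),\qquad\kappa(v)=\frac{e^{-|v|/\alpha}}{2\alpha},\qquad\Gamma(s)=\int_\R Y(s+v)\kappa(v)\,dv .
\]
The real component of $\Gamma(s)-Y(s)$ is zero, and its $L^2$ component has absolute value $2^{-1/2}e^{-|u-s|/\alpha}$ at the point $u$. Also $\Gamma'(s)=(\sqrt2\,\kappa(\cdot-s),1)$. Hence
\[
|\Gamma(s)-Y(s)|^2=\frac\alpha2=\rho^2-J_n^2,\qquad|\Gamma'(s)|^2=1+\frac1{2\alpha}=1+\frac1{4(\rho^2-J_n^2)} .
\]
Take $R_i(s)^2=J_n^2+|\Gamma(s)-Y_i|^2$. Then $R_i(s_i)=\rho$ and
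\[
Q_\mu(s)=\bigl[J_n^2+\Var_\mu Y-\Var_\mu x\bigr]+|\Gamma(s)-\bar Y|^2 .
\]
For $\#\mu\le n+1$ the bracket is a non-negative constant, by \eqref{var}. So $Q_\mu\ge0$, and $\sqrt{Q_\mu}$ is Lipschitz with the same constant as $\Gamma$.

\emph{The second term.} Put $\delta^2=\rho^2-J_{n-1}^2>0$ and take
\[
R_i(s)^2=\rho^2+|Y(s)-Y_i|^2=\rho^2+2|s-s_i|+(s-s_i)^2 .
\]
Now $Q_\mu(s)=[\rho^2+\Var_\mu Y-\Var_\mu x]+|Y(s)-\bar Y|^2$. By \eqref{var}, $Q_\mu\ge0$ if $\#\mu\le n+1$. If $\#\mu\le n$, then \eqref{var} gives $Q_\mu(s)\ge\delta^2+(s-\bar s)^2$, where $\bar s=\sum_i\mu_is_i$. Outside the points $s_i$ we have $|Q_\mu'(s)|\le2+2|s-\bar s|$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\frac{d}{ds}\sqrt{Q_\mu(s)}\Bigr|\le\frac{1+|s-\bar s|}{\sqrt{\delta^2+(s-\bar s)^2}}\le\sqrt{1+\delta^{-2}}.\qedhere
\]
\end{proof}

\subsection{Bounds from below}

A path may run through the vertices of a unit simplex any number of times without gaining truncated variation. Doing so uses up part of the allowed accuracy.

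\begin{lem}\label{lift}
Let $h>0$ and $m\ge1$. Let $y=(y_0,\dots,y_N)$ be a sequence in $\R^p$ with $|y_k-y_l|\le|Y(kh)-Y(lh)|$, and let $H$ be a Hilbert space of dimension at least $p+m-1$. If $\gamma>0$ and $\gamma^2>\rho^2-J_{m-1}^2$, then $V_\gamma(y)\le K_H(\rho)\,Nh$.
\end{lem}

\begin{proof}
We may assume that $K=K_H(\rho)<\infty$. Regard $\R^p\oplus\R^{m-1}$ as a subspace of $H$. Let $v_1,\dots,v_m$ be the vertices of a regular simplex in $\R^{m-1}$ with unit edges and centre $0$, so that $|v_i|=J_{m-1}$. Form a sequence $x$ by writing, for $k=0,\dots,N$ in turn, $M$ copies of the block $y_k+v_1,\dots,y_k+v_m$. By \eqref{Y},
\[
|(y_k+v_i)-(y_l+v_j)|\le1+|k-l|h,
\]
so $TV^1(x)\le Nh$ by Lemma \ref{clock}.

Fix $\eps>0$ and put $L=KNh+\eps$. There is a sequence within $\rho$ of $x$ whose variation is at most $L$. For each $k$, its variation on one of the $M$ blocks belonging to $k$ is at most $L/M$. Let $z_k$ be its first term on that block. Then $|z_k-y_k-v_i|\le\rho+L/M$ for all $i$. Averaging the squares gives
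\[
|z_k-y_k|^2+J_{m-1}^2\le(\rho+L/M)^2 .
\]
So $|z_k-y_k|\le\gamma$ when $M$ is large, while $TV(z)\le L$. Project $z$ onto $\R^p$ and let $\eps\downarrow0$.
\end{proof}

We are ready to prove \eqref{hilb} and \eqref{eucl}.

\begin{thm}\label{T2}
\begin{enumerate}
\item[(a)] If $H$ is an infinite-dimensional Hilbert space, then $K_H(\rho)$ is given by \eqref{hilb}. Moreover $K_{\R^n}(\rho)\to K_H(\rho)$ as $n\to\infty$.
\item[(b)] Let $n\ge2$. Then $K_{\R^n}(\rho)=\infty$ for $\rho<J_n$, and for $\rho\ge J_n$
\[
\frac1{16(\rho^2-J_{n-2}^2)}\le K_{\R^n}(\rho)^2-1\le\min\Bigl\{\frac1{4(\rho^2-J_n^2)},\ \frac1{\rho^2-J_{n-1}^2}\Bigr\}.
\]
In particular \eqref{eucl} holds, and $n/4\le K_{\R^n}(J_n)\le\sqrt2\,(n+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds follow from Lemmas \ref{up} and \ref{red}(a). In (a) we use the facts that a finite sequence lies in a finite-dimensional subspace and that $J_n^2<1/2$. The assertion for $\rho<J_n$ is Lemma \ref{red}(b), applied to the regular simplex. It remains to prove the lower bounds. Let $\theta\in[0;\pi/2]$.

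(a) Take any $\gamma>0$ with $\gamma^2>\rho^2-1/2$, and $m$ so large that $\gamma^2>\rho^2-J_{m-1}^2$. Let $y_k=Y(kh)$, $0\le k\le N$. These points span a finite-dimensional subspace. By orthogonal projection, $V_\gamma(y)$ is the same in that subspace as in $L^2(\R)\oplus\R$. Put $\alpha=2\gamma^2$ and $\varphi(u)=\alpha^{-1/2}e^{-|u|/\alpha}$, so that $\|\varphi\|_2=1$ and $\|\varphi'\|_2=1/\alpha$. The unit vectors
\[
\psi_k=\bigl(\sin\theta\cdot\varphi(\cdot-kh),\ \cos\theta\bigr)
\]
satisfy the assumptions of Lemma \ref{dual} with
\[
A=h\cos\theta+\sqrt2\sin\theta\int_0^h\varphi(u)\,du,\qquad B=\frac{h\sin\theta}\alpha .
\]
We combine Lemmas \ref{dual} and \ref{lift}, and let first $N\to\infty$ and then $h\downarrow0$. This gives
\[
K_H(\rho)\ge\cos\theta+\sin\theta\Bigl(\sqrt{\frac2\alpha}-\frac\gamma\alpha\Bigr)=\cos\theta+\frac{\sin\theta}{2\gamma}.
\]
Maximising over $\theta$ we get $K_H(\rho)^2\ge1+1/(4\gamma^2)$. Letting $\gamma^2$ decrease to $\max\{\rho^2-1/2,0\}$ proves \eqref{hilb}. Each example used here is finite-dimensional, so the same lower bound holds for $\liminf_nK_{\R^n}(\rho)$.

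(b) Take $p=2$, $m=n-1$ and $\gamma>0$ with $\gamma^2>\rho^2-J_{n-2}^2$. Put $h=8\gamma^2$ and
\[
y_k=\bigl(kh,\ (-1)^k2\gamma\bigr),\qquad\psi_k=\bigl(\cos\theta,\ (-1)^k\sin\theta\bigr).
\]
Since $(4\gamma)^2=2h$, the sequence $y$ satisfies the assumption of Lemma \ref{lift}. Lemma \ref{dual} applies with $A=h\cos\theta+4\gamma\sin\theta$ and $B=2\sin\theta$. Letting $N\to\infty$ we get
\[
K_{\R^n}(\rho)\ge\cos\theta+\frac{\sin\theta}{4\gamma},\qquad\text{hence}\qquad K_{\R^n}(\rho)^2\ge1+\frac1{16\gamma^2}.
\]
This gives the lower bound. To deduce \eqref{eucl}, note that for $\rho\ge J_n$
\[
J_{n-1}^2-J_{n-2}^2=\frac1{2n(n-1)}\le\frac3{2n(n+1)}=3(J_n^2-J_{n-1}^2)\le3(\rho^2-J_{n-1}^2).
\]
Finally, at $\rho=J_n$ our bounds read $(n^2-1)/16\le K_{\R^n}(J_n)^2-1\le2n(n+1)$.
\end{proof}

\begin{rem}
The upper bounds are achieved by functions as regular as those of Theorem \ref{T1}. Let $f$ be regulated and let $K$ be the upper bound from Theorem \ref{T2}. For each finite set $T\subset[a;b]$ containing $a$, the proof of Lemma \ref{up} applies with the numbers $\tau(t)$, $t\in T$, in place of the $s_i$. After linear interpolation it gives a $K$-Lipschitz map $G_T\colon\R\to H$ with $|G_T(\tau(t))-f(t)|\le\rho c$ on $T$. By Tychonoff's theorem the net $(G_T)$ has a cluster point $G$ for pointwise weak convergence. The function $G\circ\tau$ is within $\rho c$ of $f$, is c\`adl\`ag if $f$ is, and has variation at most $K\cdot TV^c(f,[a;s])$ on every interval $[a;s]$.
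\end{rem}

\section{Solution of the second problem in the class of Banach spaces}

\subsection{The largest value of the constant}

We begin by writing $f$ as a function of its own truncated variation. Let $E$ be a Banach space and let $f$ be c\`adl\`ag, so that $\tau$ is c\`adl\`ag too. For $0<u\le\tau(b)$ let $t_u=\min\{t:\tau(t)\ge u\}$. Write $u=(1-\lambda)\tau(t_u-)+\lambda\tau(t_u)$, taking $\lambda=1$ if $\tau$ is continuous at $t_u$, and put
\[
F(u)=(1-\lambda)f(t_u-)+\lambda f(t_u).
\]
Set $F(u)=f(a)$ for $u\le0$ and $F(u)=F(\tau(b))$ for $u>\tau(b)$. The function $F$ is bounded and Borel, and has separable range.

\begin{lem}\label{F}
For all $u,v\in\R$ and $t\in[a;b]$,
\[
\|F(u)-f(t)\|\le c+|u-\tau(t)|,\qquad\|F(u)-F(v)\|\le c+|u-v| .
\]
\end{lem}

\begin{proof}
It suffices to consider $u,v\in[0;\tau(b)]$. Call the pairs $(\tau(t),f(t))$ and $(\tau(t-),f(t-))$ \emph{nodes}. By \eqref{cl}, any two nodes satisfy $\|p-p'\|\le c+|\sigma-\sigma'|$. The pair $(u,F(u))$ is a convex combination of two nodes, and no node has its first coordinate strictly between theirs. So for any node $(\sigma,p)$ the function $|\cdot-\sigma|$ is affine between these two coordinates, and averaging gives $\|F(u)-p\|\le c+|u-\sigma|$. This proves the first inequality.

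Now average over the two nodes that define $F(v)$. This proves the second inequality unless $\tau(t_v-)<u<\tau(t_v)$. In that case $t_u=t_v$. With $\Delta=\tau(t_v)-\tau(t_v-)$ we then have $\|F(u)-F(v)\|\le(c+\Delta)|u-v|/\Delta\le c+|u-v|$.
\end{proof}

\begin{thm}\label{T3}
In every Banach space $E$ the constant $K_E(\rho)$ is infinite for $\rho<J(E)$ and finite for $\rho>J(E)$, and it satisfies \eqref{ban}. There is a separable Banach space $E_0$ such that
\[
K_{E_0}(\rho)=1+\frac1{4(\rho-1)}\quad\text{for }\rho>1,\qquad K_{E_0}(\rho)=\infty\quad\text{for }\rho\le1 .
\]
\end{thm}

\begin{proof}
By Lemma \ref{red}, for the upper bounds we may take $c=1$ and a c\`adl\`ag step function $f$ with values $x_0,\dots,x_N$. It is enough to find a $K$-Lipschitz map $G\colon\R\to E$ with $\|G(s_i)-x_i\|\le\rho$.

Let $\rho>J(E)$, and choose $h>0$ with $(1+2h)J(E)<\rho$. For $j\in\mathbb Z$ the finite set
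\[
A_j=\{x_i:|s_i-jh|\le h\}\cup\{F(jh),F(jh+h)\}
\]
has diameter at most $1+2h$, so it lies in some ball $B(z_j,\rho)$. Since $A_j$ meets $A_{j+1}$, we have $\|z_{j+1}-z_j\|\le2\rho$. The piecewise linear map with $G(jh)=z_j$ is as required, with $K=2\rho/h$.

Let $\rho>1$. Put $\alpha=2(\rho-1)$ and $G(s)=\frac1{2\alpha}\int_{s-\alpha}^{s+\alpha}F(u)\,du$. By Lemma \ref{F},
\[
\|G(s_i)-x_i\|\le1+\frac\alpha2=\rho,\qquad\|G'(s)\|=\frac{\|F(s+\alpha)-F(s-\alpha)\|}{2\alpha}\le1+\frac1{2\alpha}\quad\text{a.e.}
\]
This proves \eqref{ban}.

Give $\mathbb Q$ the metric $d_0(u,v)=1+|u-v|$ for $u\ne v$, and let $E_0$ be its Lipschitz-free space (see \cite{W}). It contains points $\delta_u$ with $\|\delta_u-\delta_v\|=d_0(u,v)$. Every real $d_0$-Lipschitz function $\psi$ defines a functional whose norm is the Lipschitz constant of $\psi$ and which maps $\delta_u-\delta_v$ to $\psi(u)-\psi(v)$.

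Let $h>0$ be rational and $y_k=\delta_{kh}$, $0\le k\le N$. Then $TV^1(y)\le Nh$. For $\alpha>0$ put
\[
w(u)=\max\{\alpha-|u|,0\}+\mathbf 1_{\{u=0\}},\qquad W=\sup_u\sum_{i\in\mathbb Z}w(u-ih),\qquad\psi_k(u)=u+\frac1W\sum_{i\ge k}w(u-ih).
\]
The function $w$ is $1$-Lipschitz for $d_0$. So is $\psi_k$, because its second term takes values in $[0;1]$. Further,
\[
\psi_k(kh)-\psi_k(kh-h)=h+\frac{1+\alpha}W,\qquad\psi_k-\psi_{k+1}=\frac{w(\cdot-kh)}W .
\]
Lemma \ref{dual} with $N\to\infty$ gives $K_{E_0}(\rho)\ge1+(1+\alpha-\rho)/(hW)$. As $h\downarrow0$ we have $hW\to\int w=\alpha^2$, so
\[
K_{E_0}(\rho)\ge1+\frac{1+\alpha-\rho}{\alpha^2}.
\]
Take $\alpha=2(\rho-1)$ if $\rho>1$, and let $\alpha\downarrow0$ if $\rho\le1$.
\end{proof}

\begin{rem}
At the threshold $\rho=J(E)$ both behaviours occur. By Theorem \ref{T2} the constant is finite there in $\R^n$ and infinite in $\ell_2$.
\end{rem}

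\subsection{Spaces in which the constant equals one}

A single long jump shows that $K_E(\rho)\ge1$ in every normed space. In Euclidean $\R^n$, $n\ge2$, this inequality is strict for every $\rho$. In finite dimensions we can say exactly when equality is possible.

\begin{thm}\label{T4}
Let $E$ be a finite-dimensional normed space. Then $K_E(\rho)=1$ for some $\rho$ if and only if the unit ball of $E$ is a polytope.
\end{thm}

\begin{proof}
Suppose that $\|z\|=\max_{\psi\in\Psi}\psi(z)$ for a finite set $\Psi$ of functionals. Call $S\subset\Psi$ \emph{compatible} if some unit vector $v$ has $\psi(v)=1$ for all $\psi\in S$. If $S$ is not compatible, then $\max_{\|z\|\le1}\min_{\psi\in S}\psi(z)<1$. Hence there is $\eta\in(0;1)$ such that $\{\psi\in\Psi:\psi(z)>(1-\eta)\|z\|\}$ is compatible for every $z$. Put $R=2/\eta$.

Let $c=1$, let $f$ be a c\`adl\`ag step function, and put $m_\psi(s)=\sup_u\{\psi(F(u))-|u-s|\}$. This function is $1$-Lipschitz, and by Lemma \ref{F}
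\[
\psi(F(s))\le m_\psi(s)\le\psi(F(s))+1 .
\]
Let $C(s)=\{y:m_\psi(s)-\psi(y)\le R\text{ for all }\psi\in\Psi\}$. Then $F(s)\in C(s)\subset B(F(s),R)$.

Take $y\in C(s)$ and $0<h\le1/2$. Put $z=F(s)-y$ and $S=\{\psi:m_\psi(s)-\psi(y)>R-2h\}$. For $\psi\in S$ we have
\[
\psi(z)>R-2=(1-\eta)R\ge(1-\eta)\|z\|.
\]
So $S$ is compatible, with some unit vector $v$. When we pass from $(s,y)$ to $(s+h,y+hv)$, the quantity $m_\psi(s)-\psi(y)$ does not increase for $\psi\in S$, and it increases by at most $2h$ for $\psi\notin S$. Thus $y+hv\in C(s+h)$. Repeating this step we find $y_i\in C(s_i)$ with $\|y_i-y_{i-1}\|\le s_i-s_{i-1}$. Since $\|y_i-x_i\|\le R+1$, we conclude that $K_E(R+1)=1$.

Suppose now that the ball is not a polytope. It then has a sequence of extreme points $p_j\ne v$ such that $p_j\to v$ and $(p_j-v)/\|p_j-v\|\to w$. Let $\psi_j$ be any functionals with $\|\psi_j\|=\psi_j(p_j)=1$, and let $\psi$ be a limit point of $(\psi_j)$. Then $\psi(v)=1$. From $\psi_j(p_j-v)\ge0\ge\psi(p_j-v)$ we get $\psi(w)=0$. Hence $\psi_j(w)\to0$ for every choice of the $\psi_j$.

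Fix $\rho$ and $L>\max\{8\rho,2\}$. By the above there is an extreme point $p$ such that $|\psi(w)|<1/L$ whenever $\|\psi\|=\psi(p)=1$. This has two consequences.
\begin{itemize}
\item The one-sided derivatives of the norm at $p$ in the directions $\pm w$ are less than $1/L$. So $\|p\pm tw\|\le1+t/L$ for some $t>0$.
\item For every real $\lambda$ we have $\|w-\lambda p\|\ge\max\{|\lambda|-1/2,\,1-|\lambda|\}\ge1/4$.
\end{itemize}
Put $h=L/t$ and $x_k=khp+L\mathbf 1_{\{k\text{ odd}\}}w$, $0\le k\le2M$. By the first point $\|x_k-x_l\|\le1+|k-l|h$, so $TV^1(x)\le2Mh$.

Let $y$ be within $\rho$ of $x$. The sum of the increments $y_k-y_{k-1}$ over odd $k$ equals $Mh(p+q)$ for some $q\in B(tw,2\rho t/L)$. The sum over even $k$ is then within $2\rho$ of $Mh(p-q)$. Hence
\[
TV(y)\ge Mh\bigl(\|p+q\|+\|p-q\|\bigr)-2\rho .
\]
By the second point the compact ball $B(tw,2\rho t/L)$ contains no multiple of $p$. For such $q$ we have $\|p+q\|+\|p-q\|>2$, since equality would make the extreme point $p$ a proper convex combination of the two distinct unit vectors $(p\pm q)/\|p\pm q\|$. Taking the minimum over $q$ and letting $M\to\infty$ gives $K_E(\rho)>1$.
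\end{proof}

\section{Application to stochastic processes with c\`adl\`ag paths}

The results above apply to every trajectory of a c\`adl\`ag process, but the approximations that they produce depend on the future. The step approximation of \cite{L18,BLM} is adapted, and has the constant $1+1/(\rho-1)$ from \eqref{old}. A one-sided average halves the excess of this constant over $1$ and creates no new jumps.

\begin{cor}
Let $X=(X_t)_{t\in[a;b]}$ be a process with c\`adl\`ag trajectories in a separable Banach space, and let $c>0$ and $\rho>1$. There is a c\`adl\`ag process $Z$, adapted to the natural filtration of $X$, which starts from $X_a$, jumps only when $X$ does, and satisfies
\[
\sup_{t}\|X_t-Z_t\|\le\rho c,\qquad TV(Z,[a;s])\le\Bigl(1+\frac1{2(\rho-1)}\Bigr)TV^c(X,[a;s])\quad\text{for all }s\in[a;b].
\]
\end{cor}

\begin{proof}
Define $\tau$ and $F$ for each trajectory. Put $\alpha=2(\rho-1)c$ and
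\[
Z_t=G(\tau(t)),\qquad G(s)=\frac1\alpha\int_{s-\alpha}^sF(u)\,du .
\]
By Lemma \ref{F}, $\|Z_t-X_t\|\le c+\alpha/2=\rho c$ and $G$ is $(1+c/\alpha)$-Lipschitz. Together with Lemma \ref{clock} this gives all the pathwise assertions.

By right-continuity, the supremum defining $\tau(t)$ may be restricted to rational times and the endpoints. So $\tau$ is adapted and c\`adl\`ag. For $u>0$ we have $\{t_u\le s\}=\{\tau(s)\ge u\}$. Hence $F(u)\mathbf 1_{\{u\le\tau(t)\}}$ is jointly measurable in $u$ and in the trajectory up to time $t$. By Fubini's theorem $Z$ is adapted.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} N.~Aronszajn and P.~Panitchpakdi, Extension of uniformly continuous transformations and hyperconvex metric spaces, \emph{Pacific J. Math.} 6 (1956), 405--439.
\bibitem{BLM} W.~M.~Bednorz, R.~M.~\L ochowski and R.~Martynek, Optimal uniform approximation of L\'evy processes on Banach spaces with finite variation processes, arXiv:1808.08373.
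\bibitem{G} P.~Gaucher, Saturated directed spaces and generalized clocks, arXiv:2609.35353.
\bibitem{KL} Z.~Kabluchko and M.~Lifshits, Least energy approximation for processes with stationary increments, \emph{J. Theoret. Probab.} 30 (2017), 268--296.
\bibitem{K} M.~D.~Kirszbraun, \"Uber die zusammenziehende und Lipschitzsche Transformationen, \emph{Fund. Math.} 22 (1934), 77--108.
\bibitem{L11} R.~M.~\L ochowski, On pathwise uniform approximation of processes with c\`adl\`ag trajectories by processes with minimal total variation, arXiv:1106.3199.
\bibitem{L12} R.~M.~\L ochowski, On the generalisation of the Hahn--Jordan decomposition for real c\`adl\`ag functions, arXiv:1210.3932.
\bibitem{L18} R.~M.~\L ochowski, A new inequality for the Riemann--Stieltjes integrals driven by irregular signals in Banach spaces, \emph{J. Inequal. Appl.} (2018); arXiv:1602.02269.
\bibitem{LG} R.~M.~\L ochowski and R.~Ghomrasni, The play operator, the truncated variation and the generalisation of the Jordan decomposition, \emph{Math. Methods Appl. Sci.} 38 (2015).
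\bibitem{MP} B.~Miesch and M.~Pav\'on, Ball intersection properties in metric spaces, arXiv:1610.03307.
\bibitem{M} J.~J.~Moreau, Evolution problem associated with a moving convex set in a Hilbert space, \emph{J. Differential Equations} 26 (1977), 347--374.
\bibitem{R} T.~S.~S.~R.~K.~Rao, Chebyshev centres and centrable sets, \emph{Proc. Amer. Math. Soc.} 130 (2002), 2593--2598.
\bibitem{TV} G.~Tronel and A.~A.~Vladimirov, On BV-type hysteresis operators, \emph{Nonlinear Anal.} 39 (2000), 79--98.
\bibitem{W} N.~Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.
\end{thebibliography}

\end{document}
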